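\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{Rubel's problem and boundary interpolation for everywhere convergent power series\footnote{2020 Mathematics Subject Classification: 30B30, 30E05, 30H05, 42A20. Key words: Rubel's problem, everywhere convergent power series, first Baire class, peak set, variation of partial sums.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent By a theorem of Danielyan, every null $G_\delta$ subset $F$ of the unit circle is the zero set of a bounded analytic function with radial limits everywhere. We show that the Taylor series of such a function can be made to converge at every point of the circle. Its partial sums can even have uniformly bounded $q$-variation for every $q>2$, and this is false for $q=2$. We also determine which values an everywhere convergent power series can take on $F$ when its partial sums, and its sum off $F$, must stay in a given open set. In particular, the restrictions of everywhere convergent power series to $F$ are exactly the functions of the first Baire class.
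\end{abstract}

\section{Introduction.}

Throughout, $\Delta=\{|z|<1\}$, $T=\partial\Delta$, and $m$ is normalized arc length on $T$. A null set is a set of $m$-measure zero, and $H^2$, $H^\infty$ are the Hardy spaces of $\Delta$. The partial sums of a power series $f=\sum_{k\ge0}\hat f(k)z^k$ are denoted by $S_nf$. We call the series \emph{everywhere convergent} if it converges at each point of $\overline\Delta$, and then $f$ also stands for its sum on $\overline\Delta$. By Abel's theorem, such an $f$ has the nontangential limit $f(\zeta)$ at each $\zeta\in T$. The existence of boundary limits is a much weaker property: even in the disc algebra the Taylor series may diverge on a dense set.

In 1973 Rubel asked whether every null $G_\delta$ set lies in the zero set of a nontrivial bounded analytic function having radial limits everywhere (\cite{Hay}, Problem 5.29). Danielyan \cite{Dan} answered the question with the help of a lemma of Kolesnikov \cite{Kol}.

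\begin{thmA}[Danielyan]
For each null $G_\delta$ set $F\subset T$, some $f\in H^\infty$ with positive real part has a radial limit at every point of $T$, and $F$ is the set where this limit is zero.
\end{thmA}

A later refinement, quoted in \cite[Theorem 4]{Pas}, gives unrestricted limits at the points of $F$.

We improve Theorem A in three ways at once. Radial limits are replaced by convergence of the Taylor series, the value zero by general data on $F$, and the half-plane by an arbitrary open set. It turns out that the only obstruction is topological.

\begin{theorem}
Let $F\subset T$ be a null $G_\delta$ set, let $D\subset\mathbb C$ be open, and let $\varphi:F\to\mathbb C$. Suppose that some continuous map $\Phi:\Delta\to D$ has the radial limit $\varphi(\zeta)$ at each $\zeta\in F$. Then there is an everywhere convergent power series $f$ such that

{\rm(a)} $f=\varphi$ on $F$;

{\rm(b)} $f(\overline\Delta\setminus F)\subset D$;

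{\rm(c)} $S_nf(\overline\Delta)\subset D$ for every $n\ge0$.
\end{theorem}

The hypothesis on $\varphi$ is also necessary, since one can take $\Phi=f$. Theorem A follows on taking $D=\{|w-\frac12|<\frac12\}$ and $\Phi(z)=(1-|z|)/2$. The punctured plane and the punctured disc give the following interpolation theorem.

\begin{corollary}
Let $F\subset T$ be a null $G_\delta$ set. A function $\varphi:F\to\mathbb C$ is the restriction of an everywhere convergent power series $f$ if and only if it is of the first Baire class on $F$. In that case $f$ can be chosen without zeros in $\overline\Delta\setminus F$. If $|\varphi|\le1$, one can require in addition that $|f|<1$ on $\overline\Delta\setminus F$ and that $|S_nf|<1$ on $\overline\Delta$ for all $n$.
\end{corollary}

The assumptions on $F$ cannot be weakened either.

\begin{corollary}
The following properties of a set $F\subset T$ are equivalent:

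{\rm1)} $F$ is a null $G_\delta$ set;

{\rm2)} some everywhere convergent power series equals $1$ on $F$ and has modulus less than $1$ on $\overline\Delta\setminus F$;

{\rm3)} $F$ is the zero set on $T$ of an everywhere convergent power series which is not identically zero.
\end{corollary}

For closed null sets and continuous data, interpolation in the disc algebra is the theorem of Rudin \cite{Rud} and Carleson \cite{Car}. D.~Oberlin \cite{Obe} proved that the interpolating function can have a uniformly convergent Taylor series, and Brudnyi \cite{Bru} studied nonlinear restrictions on the range in the Rudin--Carleson theorem. For null sets which are both $F_\sigma$ and $G_\delta$, Nicolau \cite{Nic} prescribed radial limits of Blaschke products, for a subclass of the first Baire class. Corollary 1 is the counterpart of Oberlin's theorem for all null $G_\delta$ sets and all admissible data. Uniform convergence is impossible in this generality, even for $\varphi=0$, because $F$ may be dense.

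Nevertheless, in Rubel's problem the convergence can be controlled uniformly over the circle. For a power series, or for a function $u\in L^2(T)$ with Fourier coefficients $\hat u(n)$, and for $2\le q<\infty$, put
$$V_qu(\zeta)=\sup\Big(\sum_j\Big|\sum_{n\in J_j}\hat u(n)\zeta^n\Big|^q\Big)^{1/q},\qquad\zeta\in T.$$
The supremum is over finite families of disjoint finite intervals $J_j\subset\mathbb Z$. This is the $q$-variation of the partial sums. It is defined at every point, and by Cauchy's criterion the series converges wherever it is finite.

\begin{theorem}
Let $F\subset T$ be a null $G_\delta$ set. There is an everywhere convergent power series $f$ which vanishes on $F$, has unrestricted limit zero at each point of $F$, and satisfies {\rm(b)} and {\rm(c)} with $D=\{|w-\frac12|<\frac12\}$. Moreover,
$$\sup_{\zeta\in T}V_qf(\zeta)\le K_q\qquad\text{for every }q>2,$$
where $K_q<\infty$ depends only on $q$.
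\end{theorem}

The range $q>2$ is the best possible, even if one asks only for finite variation at each point.

\begin{theorem}
There is a null $G_\delta$ set $F\subset T$ with the following property. If $f\not\equiv0$ is analytic in $\Delta$ and has radial limit zero at each point of $F$, then $V_2f=\infty$ on a dense $G_\delta$ subset of $T$.
\end{theorem}

The one deep result we use is the variation norm Carleson theorem of R.~Oberlin, Seeger, Tao, Thiele and Wright \cite[Theorem 1.1]{OSTTW}.

\begin{thmB}
For each $q>2$ there is a constant $A_q$ such that $\|V_qu\|_2\le A_q\|u\|_2$ for all $u\in L^2(T)$.
\end{thmB}

In \cite{OSTTW} this is stated for symmetric partial sums. The form above follows for trigonometric polynomials on multiplying by a high power of $z$, and then for all $u$ by monotone convergence. Theorem B is known to fail for $q=2$ (see \cite[Section 2]{OSTTW}). Theorem 3 needs a separate argument, since it concerns every function vanishing on $F$.

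The proof of Theorem A passes from a function $h$ with large real part near $F$ to $1/(1+h)$. This step respects radial limits but gives no control of partial sums. We use the same classical device only to bound $V_q$ on average with respect to an arbitrary measure, and a minimax argument then gives a bound at every point. The idea of combining Carleson's theorem with duality to obtain uniform bounds goes back to Vinogradov \cite{Vin}; see also \cite{Kis} and \cite{Obe}. The summation over nested neighbourhoods in the proof of Theorem 1 is modelled on the usual construction of peak functions (cf.\ \cite{Bis}).

\section{Proofs.}

The letter $C$ denotes absolute constants. For $u\in L^2(T)$ we write $S_nu=\sum_{|k|\le n}\hat u(k)z^k$ and $\|u\|_A=\sum|\hat u(k)|$.

The following facts are immediate from the definition. The function $V_qu$ is lower semicontinuous on $T$ and nonincreasing in $q$. We have $|S_nu|\le V_qu$ and $\|u\|_2\le V_2u$. If $\sum u_j$ converges coefficientwise, then $V_q(\sum u_j)\le\sum V_qu_j$. Finally $V_q\bar u=V_qu=V_q(z^ku)$ for $k\in\mathbb Z$, and hence
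\begin{equation}\label{module}
V_q(\chi u)\le\|\chi\|_A\,V_qu.
\end{equation}
For smooth $\chi$ and $\zeta\in T$ we also have
\begin{equation}\label{comm}
V_q\big((\chi-\chi(\zeta))u\big)(\zeta)\le2\Lip(\chi)\|u\|_2.
\end{equation}
Indeed, $(\chi-\chi(\zeta))u=(z-\zeta)v$ with $\|v\|_2\le\Lip(\chi)\|u\|_2$. The terms with $a<n\le b$ of the Fourier series of $(z-\zeta)v$ at $\zeta$ add up to $\hat v(a)\zeta^{a+1}-\hat v(b)\zeta^{b+1}$, so \eqref{comm} follows from Parseval's identity.

We need four lemmas before the proof of Theorem 1.

\begin{lemma}
Let $\zeta,\omega\in T$ be at arc distance $\delta\in(0,\pi/3]$. Suppose that $|u|\le1$ and that $u=0$ a.e.\ within arc distance $2\delta$ of $\zeta$. Then $V_qu(\omega)\le4V_qu(\zeta)+C$ for all $q\ge2$.
\end{lemma}

\begin{proof}
We may assume $\zeta=1$. Put
$$v=\frac u{1-z},\qquad y=\frac u{\omega-z}-v=\frac{(1-\omega)v}{\omega-z}.$$
The hypothesis gives $\|v\|_2\le C\delta^{-1/2}$ and $|y|\le C|v|$. Let $c_n=\hat v(n)$ and $b_n=\omega^n\hat y(n)$. For a two-sided sequence write
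$$\var_q(c_n)=\sup_{n_0<\dots<n_s}\Big(\sum_j|c_{n_j}-c_{n_{j-1}}|^q\Big)^{1/q}.$$
Telescoping as above, we obtain
$$V_qu(1)=\var_q(c_n),\qquad V_qu(\omega)=\var_q(\omega^nc_n+b_n).$$

First consider $b_n$. We have $\|(b_n)\|_{\ell^2}\le C\delta^{-1/2}$ and
$$\|(b_n-b_{n-1})\|_{\ell^2}=\|(\omega-z)y\|_2\le\delta\|v\|_2\le C\delta^{1/2}.$$
For complex $a,b$ the elementary inequalities
$$\tfrac12|a-b|^2\le\big|\,a|a|-b|b|\,\big|\le(|a|+|b|)\,|a-b|$$
hold. Together with the Cauchy--Schwarz inequality they give
$$\var_q(b_n)^2\le\var_2(b_n)^2\le2\sum_n(|b_n|+|b_{n-1}|)\,|b_n-b_{n-1}|\le C.$$

Next, divide $\mathbb Z$ into blocks $Y$ of $L=\lceil1/\delta\rceil$ consecutive integers. For $n_0<\dots<n_s$ we have
$$|\omega^{n_j}c_{n_j}-\omega^{n_{j-1}}c_{n_{j-1}}|\le|c_{n_j}-c_{n_{j-1}}|+\min\{2,\delta(n_j-n_{j-1})\}\,|c_{n_{j-1}}|.$$
Summed over those $j$ for which $n_{j-1}$ lies in a given block, the minima total at most $\delta(L-1)+2\le3$. Thus
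$$\var_q(\omega^nc_n)\le\var_q(c_n)+3\Big(\sum_Y\max_{n\in Y}|c_n|^q\Big)^{1/q}.$$
The maximum of $|c_n|$ on $Y$ is at most its minimum plus the oscillation of $c_n$ on $Y$. The oscillations have $\ell^q$ norm at most $\var_q(c_n)$. The minima have $\ell^2$ norm at most $L^{-1/2}\|v\|_2\le C$. Hence $\var_q(\omega^nc_n)\le4\var_q(c_n)+C$, and the lemma follows.
\end{proof}

Given a probability measure $\mu$ on $T$, let $\Omega_\lambda$ be the union of the open arcs $I$ with $\mu(I)>\lambda m(I)$. The Hardy--Littlewood inequality gives $m(\Omega_\lambda)\le3/\lambda$.

\begin{lemma}
Let $\lambda>3$ and $a\in\{0,1\}$. Suppose that $|u|\le1$, that $u=0$ a.e.\ on $\Omega_\lambda$, and that $\|u-a\|_2\le4\lambda^{-1/2}$. Then $\int V_qu\,d\mu\le B_q$ for each $q>2$, where $B_q$ depends only on $q$.
\end{lemma}

\begin{proof}
Cut each component of $\Omega_\lambda$, of length $2\ell$ say, at the points whose distance from an endpoint is $\ell(2/3)^k$, $k\ge0$. This divides $\Omega_\lambda$ into half-open arcs $I$ of length $|I|\le\pi/3$, each at arc distance $2|I|$ from $T\setminus\Omega_\lambda$. Each $I$ lies in an open arc of length $4|I|$ which is not contained in $\Omega_\lambda$, so $\mu(I)\le4\lambda m(I)$. Lemma 1 applies to any two points of $I$, and therefore
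$$\int_IV_qu\,d\mu\le4\,\frac{\mu(I)}{m(I)}\int_IV_qu\,dm+C\mu(I).$$
Covering subsets of $T\setminus\Omega_\lambda$ by open arcs shows that $\mu\le\lambda m$ on that set. Let $b=d\mu/dm$ there, and let $b=\mu(I)/m(I)$ on each $I$. Then $0\le b\le4\lambda$ and $\int b\,dm=1$, so $\|b\|_2\le2\lambda^{1/2}$. Since $V_qu\le1+V_q(u-a)$, Theorem B yields
\[\int V_qu\,d\mu\le C+4\int b\,V_qu\,dm\le C+4+32A_q.\qedhere\]
\end{proof}

The next lemma is the main step.

\begin{lemma}
Let $F\subset T$ be a null set and let $\eta>0$. There is $g\in H^\infty$ such that

{\rm(i)} $|g-\frac12|\le\frac12$ and $\|g\|_2\le\eta$;

{\rm(ii)} $V_qg\le C_q$ everywhere on $T$ for all $q>2$, where $C_q\ge1$ depends only on $q$;

{\rm(iii)} for each $\zeta_0\in F$, $S_ng(\zeta)\to1$ as $n\to\infty$ and $\zeta\to\zeta_0$ in $T$ jointly.
\end{lemma}

\begin{proof}
Fix $\lambda>3$ with $8/\lambda\le\eta^2$. Choose open sets $O_0\supset O_1\supset\dots\supset F$ with $m(O_k)\le4^{-k}/\lambda$. Let $\mathcal K$ be the set of sequences $\mathbf v=(v_k)_{k\ge0}$ in the unit ball of $L^\infty(T)$ such that $v_k=0$ a.e.\ on $O_k$ and the function
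$$g=1-\sum_{k\ge0}2^{-k}v_k$$
belongs to $H^\infty$ and satisfies (i). This set is convex, and it is compact in the product of the weak topologies of $L^2$.

We claim that for every probability measure $\mu$ there is $\mathbf v\in\mathcal K$ with
\begin{equation}\label{avg}
\int V_qv_k\,d\mu\le B_q\qquad(k\ge0,\ q>2).
\end{equation}
Put $U_{-1}=T$ and $U_k=O_k\cup\Omega_{4^k\lambda}$ for $k\ge0$. These sets decrease, and $m(U_k)\le4^{1-k}/\lambda$ for $k\ge0$. Let $h$ be the Herglotz integral of $w=\sum_{k\ge0}2^k\mathbf 1_{U_k}$. Then $\Re h\ge0$ in $\Delta$, $\Re h=w$ a.e.\ on $T$, and $0\le h(0)\le8/\lambda$. The function $g=h/(1+h)$ satisfies $|g-\frac12|\le\frac12$, that is, $|g|^2\le\Re g$. Hence $\|g\|_2^2\le g(0)\le8/\lambda$.

Almost everywhere on $U_{k-1}$ we have $|1-g|\le1/(1+w)\le2^{-k}$. The functions
$$v_k=2^k(1-g)\mathbf 1_{U_{k-1}\setminus U_k}$$
therefore form an element of $\mathcal K$. Moreover,
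$$\|v_0-1\|_2^2\le\|g\|_2^2+m(U_0)\le\frac{12}\lambda,\qquad\|v_k\|_2^2\le m(U_{k-1})\le\frac{16}{4^k\lambda}\quad(k\ge1).$$
Lemma 2, applied at the level $4^k\lambda$, proves \eqref{avg}. In particular $\mathcal K$ is not empty.

For $k\ge0$ and $l\ge1$ put $q_l=2+1/l$ and $\alpha_{kl}=2^{-l-2}(3/4)^k/B_{q_l}$, so that $\sum_{k,l}\alpha_{kl}B_{q_l}=1$. Consider the functions
$$\Psi(\mathbf v)=\alpha_{kl}\Big(\sum_j\Big|\sum_{n\in J_j}\hat v_k(n)\zeta^n\Big|^{q_l}\Big)^{1/q_l},$$
one for each choice of $k$, $l$, $\zeta\in T$ and a finite family of disjoint finite intervals $J_j$. They are convex and continuous on $\mathcal K$. We show that at some point of $\mathcal K$ all of them are at most $1$.

If not, compactness gives finitely many of them, $\Psi_1,\dots,\Psi_N$, with $\min_{\mathcal K}\max_i\Psi_i>1$. By the minimax theorem, some convex combination $\sum t_i\Psi_i$ exceeds $1$ everywhere on $\mathcal K$. Let $\zeta_i$ be the point used in $\Psi_i$, and let $\mu$ be the sum of the point masses $t_i$ at $\zeta_i$. For the sequence $\mathbf v$ in \eqref{avg} we get
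$$\sum_it_i\Psi_i(\mathbf v)\le\sum_{k,l}\alpha_{kl}\int V_{q_l}v_k\,d\mu\le1,$$
a contradiction.

We have thus found $\mathbf v\in\mathcal K$ such that, at every point of $T$,
\begin{equation}\label{pieces}
2^{-k}V_{q_l}v_k\le2^{l+2}B_{q_l}(2/3)^k\qquad(k\ge0,\ l\ge1).
\end{equation}
The corresponding $g$ satisfies (i). Summing \eqref{pieces} over $k$ gives (ii) for $q=q_l$, and hence for all $q>2$. If $\zeta_0\in F$, each $v_k$ vanishes near $\zeta_0$. By Riemann's localization principle, $S_nv_k\to0$ uniformly on a neighbourhood of $\zeta_0$ depending on $k$. By \eqref{pieces}, the series $\sum_k2^{-k}S_nv_k(\zeta)$ converges uniformly in $(\zeta,n)$. This proves (iii).
\end{proof}

From now on it is convenient to work on the compact space
$$X=T\times\{0,1,2,\dots,\infty\},$$
whose second factor is the one-point compactification of the nonnegative integers. Put $F^*=F\times\{\infty\}$. If $S_nu$ converges at every point of $T$, define a function $\tilde u$ on $X$ by $\tilde u(\zeta,n)=S_nu(\zeta)$ and $\tilde u(\zeta,\infty)=\lim_nS_nu(\zeta)$. Set $K_q=2C_q$. The following lemma plays the part that Kolesnikov's lemma plays in \cite{Dan}.

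\begin{lemma}
Let $F\subset T$ be a null set and let $W\supset F^*$ be open in $X$. Let $p\in C^\infty(T)$, $|p|\le d$, and $0<\epsilon\le d$. There is $u\in H^2$ such that

{\rm(i)} $V_qu\le K_qd$ on $T$ for all $q>2$;

{\rm(ii)} $|\tilde u|\le\epsilon$ on $X\setminus W$;

{\rm(iii)} at each point $(\zeta,\infty)\in F^*$ the function $\tilde u$ is continuous and equals $p(\zeta)$.
\end{lemma}

\begin{proof}
The set $G=\{\zeta:(\zeta,\infty)\in W\}$ is open and contains $F$. Let $(\chi_j)_{j\ge1}$ be a smooth partition of unity on $G$, locally finite in $G$, with compact supports in $G$. By compactness there are integers $N_j\ge1$ such that $\operatorname{supp}\chi_j\times\{N_j,\dots,\infty\}\subset W$. Put $\psi_j=p\chi_j$. Let $g_j$ be given by Lemma 3 for a number $\eta_j\le\frac12$ to be chosen below.

We first make $\psi_jg_j$ analytic without changing its values on $F$. The function $h_j=g_j/(1-g_j)$ is analytic in $\Delta$, with $\Re h_j\ge0$ and $|h_j(0)|\le2\eta_j$. By Carath\'eodory's inequality, its Taylor coefficients satisfy $|\hat h_j(n)|\le4\eta_j$. Define on $T$
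$$\kappa_j=-\sum_{n\ge0}\ \sum_{k<-n}\hat h_j(n)\hat\psi_j(k)z^{n+k},\qquad u_j=\psi_jg_j+\kappa_j(1-g_j).$$
Then $\|\kappa_j\|_A\le4\eta_j\sum_k|k\hat\psi_j(k)|$. Also $u_j\in H^2$. To see this, replace $g_j(z)$ by $g_j(rz)$, $r<1$, in all these definitions. Then $u_j=(1-g_j)(\psi_jh_j+\kappa_j)$, and neither factor has Fourier coefficients of negative index. As $r\to1$, the modified functions converge to the original $u_j$ in $L^2$.

Choose $\eta_j$ so small that
$$2C_3\big(\Lip(\psi_j)\eta_j+\|\kappa_j\|_A\big)\le2^{-j-1}\epsilon,\qquad d\,N_j^{1/2}\eta_j\le2^{-j-1}\epsilon.$$
Then $u=\sum u_j$ converges in $H^2$. By \eqref{module} and \eqref{comm}, for all $\zeta\in T$ and $q>2$,
\begin{equation}\label{freeze}
V_q\big(u_j-\psi_j(\zeta)g_j\big)(\zeta)\le2^{-j-1}\epsilon\,C_q/C_3.
\end{equation}
Hence $V_qu_j\le C_qd\,(\chi_j+2^{-j})$. This gives (i). It also shows that $\sum_jS_nu_j(\zeta)$ converges uniformly in $n$ for each $\zeta$, so that $\tilde u=\sum\tilde u_j$ on $X$.

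Since $|S_ng_j|\le N_j^{1/2}\eta_j$ for $n<N_j$, inequality \eqref{freeze} with $q=3$ gives
\begin{equation}\label{off}
|\tilde u_j(\zeta,n)|\le2^{-j}\epsilon\qquad\text{if }\chi_j(\zeta)=0\text{ or }n<N_j.
\end{equation}
At a point outside $W$ this applies to every $j$, and (ii) follows.

Let $\zeta_0\in F$. By \eqref{off} and local finiteness, $\sum\tilde u_j$ converges uniformly near $(\zeta_0,\infty)$. For (iii) it is therefore enough to show that $S_nu_j(\zeta)\to\psi_j(\zeta_0)$ as $(\zeta,n)\to(\zeta_0,\infty)$. Write $u_j=\psi_j+\chi v$, where $\chi=\kappa_j-\psi_j$ and $v=1-g_j$. We have $S_n\psi_j\to\psi_j$ uniformly, and
$$S_n(\chi v)=\sum_k\hat\chi(k)S_n(z^kv),\qquad\|\chi\|_A<\infty.$$
Each $S_n(z^kv)$ is bounded by $2C_3$, and it equals $z^kS_{n-k}v$ when $n\ge|k|$. By Lemma 3(iii) it tends to $0$ as $(\zeta,n)\to(\zeta_0,\infty)$. Dominated convergence completes the proof.
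\end{proof}

\begin{proof}[Proof of Theorem 1]
Write $K=K_3$. We first choose functions $p_j\in C^\infty(T)$, $j\ge0$, with $p_0$ constant and $p_j\to\varphi$ pointwise on $F$, and positive numbers $d_0\ge d_1\ge\dots$ tending to $0$, such that
\begin{equation}\label{steps}
|p_{j+1}-p_j|\le d_j,\qquad\dist\big(p_j(T),\mathbb C\setminus D\big)>(K+2)d_j.
\end{equation}
(The distance to the empty set is infinite.) Let $\rho_i=1-2^{-i}$, $i\ge0$. Take positive $\delta_i\downarrow0$ such that $(K+3)\delta_i$ is less than the distance from $\Phi(\{|z|\le\rho_{i+1}\})$ to $\mathbb C\setminus D$. Subdividing each $[\rho_i,\rho_{i+1}]$ finely enough, we get radii $0=r_0<r_1<\dots$ tending to $1$ such that
$$|\Phi(r_{j+1}\zeta)-\Phi(r_j\zeta)|\le d_j/3\qquad(\zeta\in T),$$
where $d_j=\delta_i$ for $\rho_i\le r_j<\rho_{i+1}$. Let $p_0=\Phi(0)$, and for $j\ge1$ let $p_j$ be a smooth function within $d_j/3$ of $\Phi(r_j\zeta)$. Then \eqref{steps} holds. The rest of the proof uses only the stated properties of $p_j$ and $d_j$.

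Write $F=\bigcap_{j\ge1}G_j$ with $G_j$ open and decreasing. We construct open sets $X=W_0\supset W_1\supset\dots\supset F^*$ and functions $u_0,u_1,\dots$ by induction, writing $f_j=p_0+\sum_{i<j}u_i$. Given $W_j$, let $u_j$ be provided by Lemma 4 for
$$W=W_j,\qquad p=p_{j+1}-p_j,\qquad d=d_j,\qquad\epsilon=2^{-j}d_j.$$
At each point of $F^*$ the function $\tilde f_{j+1}$ is then continuous and equal to $p_{j+1}$. So we can choose an open set $W_{j+1}$ with
$$F^*\subset W_{j+1}\subset W_j\cap\{(\zeta,n):\zeta\in G_{j+1},\ n>j\}$$
on which $|\tilde f_{j+1}(\zeta,n)-p_{j+1}(\zeta)|\le d_{j+1}$. For every $j\ge0$ we now have
\begin{equation}\label{three}
|\tilde f_j-p_j|\le d_j\text{ on }W_j,\qquad|\tilde u_j|\le Kd_j\text{ on }X,\qquad|\tilde u_j|\le2^{-j}d_j\text{ off }W_j.
\end{equation}

For fixed finite $n$, the set $T\times\{n\}$ misses $W_j$ when $j>n$. Hence $\sum_jS_nu_j$ converges uniformly on $T$, and
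$$f=p_0+\sum_{j\ge0}u_j$$
is defined coefficientwise as a power series. If $\zeta\notin F$, then $\zeta\notin G_j$ for large $j$, so $\sum_jS_nu_j(\zeta)$ converges uniformly in $n$. Thus $f$ converges at $\zeta$, and $\tilde f=p_0+\sum\tilde u_j$ is well defined on $X\setminus F^*$.

Extend the sequence $f_j$ to a path by setting $f_t=f_j+(t-j)u_j$ for $j\le t\le j+1$, and $f_\infty=f$. Since $\bigcap W_j=F^*$, each $x=(\zeta,n)\notin F^*$ has a largest index $j(x)$ with $x\in W_{j(x)}$. Fix $t\in[0,\infty]$ and let $j=\min\{j(x),\lfloor t\rfloor\}$. Then $x\in W_j$ and
$$\tilde f_t(x)=\tilde f_j(x)+\sum_{i\ge j}s_i\tilde u_i(x),\qquad0\le s_i\le1,$$
where for each $i>j$ either $s_i=0$ or $x\notin W_i$. By \eqref{three},
\begin{equation}\label{shadow}
|\tilde f_t(x)-p_j(\zeta)|\le d_j+Kd_j+\sum_{i>j}2^{-i}d_i\le(K+2)d_j.
\end{equation}
In particular $\tilde f_t(x)\in D$, by \eqref{steps}.

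If $\zeta\in F$, then $j(\zeta,n)\to\infty$ as $n\to\infty$, because each $W_j$ is a neighbourhood of $(\zeta,\infty)$. So \eqref{shadow} with $t=\infty$ shows that $S_nf(\zeta)\to\varphi(\zeta)$. The series therefore converges on all of $T$, hence on $\overline\Delta$, and (a) holds. Taking $t=n=\infty$ gives $f(T\setminus F)\subset D$.

For finite $n$, the closed curves $S_nf_t|_T$, $0\le t\le\infty$, form a homotopy in $D$ from the constant $p_0$ to $S_nf|_T$. By the argument principle, the polynomial $S_nf$ omits on $\overline\Delta$ every value $w\notin D$. This is (c). Finally $f(0)=S_0f\in D$, so Hurwitz's theorem shows that $f$ also omits each such $w$ in $\Delta$. This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary 1]
Necessity is clear. For sufficiency we use Kuratowski's extension theorem \cite[\S35]{Kur}: a function of the first Baire class on a $G_\delta$ subset of $T$ extends to a function of the first Baire class on $T$. So we may assume that $\varphi=\lim\varphi_j$ pointwise on $T$, with $\varphi_j$ continuous. Put $a_j=|\varphi_j|+1/j$. If $|\varphi|\le1$ on $F$, replace $a_j$ by $\min\{a_j,j/(j+1)\}$. In both cases $a_j\to|\varphi|$ on $F$.

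The preimages under $\varphi$ of the slit planes $\mathbb C\setminus(-\infty,0]$ and $\mathbb C\setminus[0,\infty)$ are $F_\sigma$ sets. Hence $\{\varphi\ne0\}$ is a union of compact sets $E_1,E_2,\dots$, each of which is mapped into one of these slit planes. A branch of the argument in a slit plane is a locally uniform limit of real functions continuous on $\mathbb C$. Composing the $j$th of them with $\varphi_j$, we get continuous real functions $\theta_{kj}$ which converge on $E_k$, as $j\to\infty$, to an argument of $\varphi$.

For fixed $j$ the compact sets
$$\{\zeta\in E_k:\dist(\zeta,E_1\cup\dots\cup E_{k-1})\ge1/j\},\qquad k\le j,$$
are disjoint. By Tietze's theorem, some real $\theta_j\in C(T)$ equals $\theta_{kj}$ on the $k$th set for all $k\le j$. If $k$ is the least index with $\zeta\in E_k$, then $\theta_j(\zeta)=\theta_{kj}(\zeta)$ for large $j$. So $\theta_j$ converges to an argument of $\varphi$ wherever $\varphi\ne0$.

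Define a continuous function $\Lambda$ on $\Delta$ by
$$\Lambda(0)=-1,\qquad\Lambda\big((1-2^{-j})\zeta\big)=\log a_j(\zeta)+i\theta_j(\zeta)\quad(j\ge1),$$
and by linear interpolation along the radii. Then $\Phi=e^\Lambda$ has radial limit $\varphi$ on $F$. Apply Theorem 1 with $D=\mathbb C\setminus\{0\}$, or with $D=\Delta\setminus\{0\}$ when $|\varphi|\le1$ on $F$.
\end{proof}

\begin{proof}[Proof of Corollary 2]
Corollary 1 with $\varphi=1$ shows that 1) implies 2). Passing from $f$ to $1-f$ shows that 2) implies 3). If 3) holds, then $F$ is a level set of a function of the first Baire class, so it is a $G_\delta$. The sum of the series has nontangential limit zero on $F$, so $F$ is null by the Luzin--Privalov uniqueness theorem.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Run the construction of Theorem 1 with $\varphi=0$ and the constants
$$p_j=\frac12\Big(1-\frac1{K+3}\Big)^j,\qquad d_j=p_j-p_{j+1}=\frac{p_j}{K+3}.$$
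The distance from $p_j$ to $\mathbb C\setminus D$ is $p_j$, so \eqref{steps} holds, and we obtain (a), (b) and (c). By Lemma 4(i),
$$V_qf\le p_0+K_q\sum_jd_j=\tfrac12(1+K_q)\le K_q.$$
By \eqref{shadow} we have $|\tilde f|\le2p_j$ on $W_j$, so $f|_T$ is continuous at each point of $F$. The bounded function $f$ is the Poisson integral of $f|_T$, and therefore has unrestricted limit zero at these points.
\end{proof}

For Theorem 3 we write $\|u\|_*=\sup_TV_2u$. We need bounded polynomials of fixed $L^2$ norm which are almost orthogonal to the unit ball of this norm.

\begin{lemma}
There is $c\in(0,1]$ with the following property. For each $\epsilon>0$ there is a real trigonometric polynomial $R$ with $|R|\le1$, $\int R\,dm=0$ and $\int R^2dm=c$, such that
$$\Big|\int u(z)R(z^M)\,dm\Big|\le\epsilon\|u\|_*\qquad(u\in L^2(T),\ M=1,2,\dots).$$
\end{lemma}

\begin{proof}
Let $N$ be large, $L=\lfloor N^{2/3}\rfloor$ and $\gamma_n=e^{\pi in^2/N}$. For a sequence $(a_l)_{1\le l\le L}$ let $[a_l]$ be the supremum of $(\sum_j|\sum_{l\in J_j}a_l|^2)^{1/2}$ over disjoint intervals $J_j\subset[1,L]$. This is a norm, and it is dominated by the $\ell^1$ norm.

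With $\zeta_k=e^{2\pi ik/N}$ we have $\gamma_{k+l}\bar\gamma_l=\bar\gamma_k\zeta_k^{k+l}$. Hence, for each $k$,
$$[\hat u(k+l)\gamma_{k+l}\bar\gamma_l]\le V_2u(\zeta_k)\le\|u\|_*.$$
Put $\beta_l=\sum_{k=1}^N\hat u(k+l)\gamma_{k+l}$. Summing over $k$ gives $[\beta_l\bar\gamma_l]\le N\|u\|_*$. Also $|\beta_l-\beta_0|\le2L^{1/2}\|u\|_2$ for $1\le l\le L$. Since $L^{3/2}\le N$ and $\|u\|_2\le\|u\|_*$, it follows that
$$|\beta_0|\,[\bar\gamma_l]\le3N\|u\|_*.$$

For $1\le j\le N^{1/4}$ let $J_j=\{l\ge1:jN/4\le l^2<(j+1)N/4\}$. When $N$ is large, these intervals lie in $[1,L]$, and $J_j$ has at least $\frac18(N/j)^{1/2}$ elements. On $J_j$ the argument of $\gamma_l$ varies by less than $\pi/4$, so $|\sum_{l\in J_j}\gamma_l|\ge\frac1{16}(N/j)^{1/2}$. Thus $[\bar\gamma_l]\ge\frac1{32}(N\log N)^{1/2}$. For the polynomial $Q=N^{-1/2}\sum_{n=1}^N\gamma_nz^{-n}$ we conclude that
$$\Big|\int uQ\,dm\Big|=N^{-1/2}|\beta_0|\le96(\log N)^{-1/2}\|u\|_*.$$
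The same bound holds for $\bar Q$, because $\|\bar u\|_*=\|u\|_*$.

Van der Corput's second derivative estimate \cite[Ch.~V, \S4]{Zyg} gives $|Q|\le C_0$ on $T$, with an absolute constant $C_0\ge1$. For large $N$, the polynomial $R=\Re Q/C_0$ therefore has the required properties when $M=1$, with $c=1/(2C_0^2)$. For general $M$ define $u_M$ by $u_M(z^M)=M^{-1}\sum_{\omega^M=1}u(\omega z)$. Then $\|u_M\|_*\le\|u\|_*$ and $\int u(z)R(z^M)\,dm=\int u_MR\,dm$, which reduces the claim to the case $M=1$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Choose $R_1,R_2,\dots$ successively by Lemma 5, with
$$\epsilon_k=2^{-k}\prod_{i<k}(1+\|R_i\|_A)^{-1}.$$
Take integers $M_k>2\sum_{i<k}M_i\deg R_i$ and put $r_k(z)=R_k(z^{M_k})$. Comparing frequencies, we see that
\begin{equation}\label{indep}
\int\prod_k\pi_k(r_k)\,dm=\prod_k\int\pi_k(r_k)\,dm
\end{equation}
for any finite collection of polynomials $\pi_k$ of degree at most $2$. In particular, the Riesz products $\prod_{k=s}^n(1+r_k)\,dm$ are probability measures. For each $s\ge1$ let $\nu_s$ be one of their weak$^*$ limit points as $n\to\infty$. By Lemma 5 and \eqref{module}, every continuous $u$ satisfies
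\begin{equation}\label{close}
\Big|\int u\,d\nu_s-\int u\,dm\Big|\le\sum_{k\ge s}\Big|\int u\,r_k\prod_{s\le i<k}(1+r_i)\,dm\Big|\le2^{1-s}\|u\|_*.
\end{equation}

By \eqref{indep}, the functions $r_k$ are orthogonal in $L^2(m)$, and the functions $r_k-c$ with $k\ge s$ are orthogonal in $L^2(\nu_s)$. All of them are bounded by $2$. The averages $\sigma_n=n^{-2}\sum_{k\le n^2}r_k$ therefore satisfy
$$\sum_n\int\sigma_n^2\,dm<\infty,\qquad\sum_n\int(\sigma_n-c)^2\,d\nu_s<\infty.$$
It follows that the $G_\delta$ set
$$F=\{\zeta\in T:\sigma_n(\zeta)>c/2\text{ for infinitely many }n\}$$
has $m(F)=0$ and $\nu_s(F)=1$ for every $s$.

Let $f$ be analytic in $\Delta$ with radial limit zero on $F$. The set $\{V_2f=\infty\}$ is a $G_\delta$, by lower semicontinuity. Suppose that it is not dense; we must show that $f\equiv0$. By Baire's theorem $V_2f$ is bounded on some open arc $I$. Thus $f\in H^2$, and $S_nf$ converges boundedly on $I$. By Abel's theorem the limit is zero on $F\cap I$.

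Take a smooth $\chi\not\equiv0$ with support in $I$, fix $k\in\mathbb Z$, and put $u_n=z^{-k}\chi S_nf$. Since $V_2(S_nf)\le V_2f$, inequality \eqref{comm} gives
$$\|u_n\|_*\le\|\chi\|_\infty\sup_IV_2f+2\Lip(\chi)\|f\|_2=:B.$$
The functions $u_n$ are uniformly bounded and tend to zero on $F$, so $\int u_n\,d\nu_s\to0$. On the other hand, $\int u_n\,dm\to\widehat{\chi f}(k)$. By \eqref{close}, $|\widehat{\chi f}(k)|\le2^{1-s}B$ for all $s$ and $k$. Hence $\chi f=0$ a.e. A function in $H^2$ which vanishes a.e.\ on an arc is identically zero, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bis} E. Bishop, A general Rudin--Carleson theorem, Proc. Amer. Math. Soc. 13 (1962), 140--143.

\bibitem{Bru} A. Brudnyi, On nonlinear Rudin--Carleson type theorems, arXiv:2106.06578.

\bibitem{Car} L. Carleson, Representations of continuous functions, Math. Z. 66 (1957), 447--451.

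\bibitem{Dan} A. A. Danielyan, Rubel's problem on bounded analytic functions, Ann. Acad. Sci. Fenn. Math. 41 (2016), 813--816.

\bibitem{Hay} W. K. Hayman, Research problems in function theory: new problems, in: Proceedings of the Symposium on Complex Analysis (Canterbury, 1973), London Math. Soc. Lecture Note Ser. 12, Cambridge Univ. Press, 1974.

\bibitem{Kis} S. V. Kislyakov, Quantitative aspect of correction theorems, Zap. Nauchn. Sem. LOMI 92 (1979), 182--191.

\bibitem{Kol} S. V. Kolesnikov, On the sets of nonexistence of radial limits of bounded analytic functions, Russian Acad. Sci. Sb. Math. 81 (1995), 477--485.

\bibitem{Kur} K. Kuratowski, Topology, Vol. I, Academic Press, 1966.

\bibitem{Nic} A. Nicolau, Blaschke products with prescribed radial limits, Bull. London Math. Soc. 23 (1991), 249--255.

\bibitem{Obe} D. M. Oberlin, A Rudin--Carleson theorem for uniformly convergent Taylor series, Michigan Math. J. 27 (1980), 309--313.

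\bibitem{OSTTW} R. Oberlin, A. Seeger, T. Tao, C. Thiele and J. Wright, A variation norm Carleson theorem, J. Eur. Math. Soc. 14 (2012), 421--464; arXiv:0910.1555.

\bibitem{Pas} S. Pasias, On the boundary behavior of bounded analytic functions in the unit disc, arXiv:2305.10870.

\bibitem{Rud} W. Rudin, Boundary values of continuous analytic functions, Proc. Amer. Math. Soc. 7 (1956), 808--811.

\bibitem{Vin} S. A. Vinogradov, Convergence almost everywhere of Fourier series of functions in $L^2$ and the behavior of the coefficients of uniformly convergent Fourier series, Soviet Math. Dokl. 17 (1976), 1323--1327.

\bibitem{Zyg} A. Zygmund, Trigonometric Series, Vol. I, 2nd ed., Cambridge Univ. Press, 1959.

\end{thebibliography}

\end{document}
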